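\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Strip Problem and the Hele-Shaw Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strip problem asks whether a function that extends holomorphically from each member of a one-parameter family of Jordan curves must be holomorphic. We relate it to Hele-Shaw flows with fixed sources, and to the holomorphic discs obtained from their Schwarz functions. For smooth families with disjoint ends we prove that the answer is negative for a dense set of families, even for polynomial functions, and positive for a generic family, even for continuous functions. For the translates of a single curve we prove that the answer is positive if the curve is convex or the function is H\"older with exponent greater than $1/2$. We show that this exponent cannot be lowered and that convexity cannot be replaced by smoothness.
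\end{abstract}

\section{Introduction}

Suppose that a Jordan curve $\gamma_t$ moves in the plane, and let $\Omega_t$ be the domain that it bounds. Let $f$ be a continuous function on the union of the curves. We say that $f$ has the \emph{extension property} if, for each $t$, there is a continuous function on $\overline\Omega_t$ that is holomorphic in $\Omega_t$ and equal to $f$ on $\gamma_t$. For smooth curves this is the same as requiring
\begin{equation}\label{eq:morera}
\int_{\gamma_t} z^k f\,dz=0\quad\text{for all } k\ge 0 \text{ and all } t.
\end{equation}
The \emph{strip problem} asks when the extension property forces $f$ to be holomorphic. Some hypothesis is needed, as one sees from radial functions on concentric circles. The expectation has been that the answer is positive once the curves really travel, so that no point is surrounded by all of them. The name comes from the basic case in which one curve slides along a line and sweeps out a strip.\medskip

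The problem grew out of work of Agranovsky--Val'sky \cite{AV} and Globevnik \cite{G1} on families invariant under a group; its history is recounted in \cite{A1}. For circles and real analytic functions it was solved by Agranovsky--Globevnik \cite{AG} and, in the case of the strip, by Ehrenpreis \cite{E}. Tumanov treated continuous functions, first for the translates of a circle or an ellipse \cite{T1}, and then for smooth chains of circles satisfying natural non-degeneracy conditions \cite{T2}. Globevnik \cite{G2} extended the first of these results to a class of curves symmetric about an axis perpendicular to the motion. Lawrence \cite{L} has studied $L^p$ versions, and asks whether the strip theorem holds for a sliding strictly convex curve of class $C^2$.

For curves of general shape the main result is due to Agranovsky \cite{A1,A2}. It gives a positive answer when both the function and the family are real analytic, the family is regular (its parametrisation degenerates only along curves lying over the boundary of the swept region), and the sets $\overline\Omega_t$ have no common point. The problem is posed in \cite{A1} for smooth families and for continuous or smooth functions, and it is suggested there that real analyticity is redundant.

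\section{Summary of Results}

Our first result is that the strip problem for smooth families has a negative answer, and that counterexamples occur near every family.

\begin{theorem}\label{thm:dense}
Every smooth family of Jordan curves $\{\gamma_t\}_{t\in[0,1]}$ is a $C^\infty$ limit of smooth families, for each of which there is a non-zero holomorphic polynomial $P$ such that
\[ f(z)=\bar z P(z) \]
has the extension property.
\end{theorem}

Since $\partial f/\partial\bar z=P$, this function is not holomorphic on any open set. Applied to the unit circles centred at $3t$, the theorem gives a counterexample made of strictly convex curves, with disjoint first and last members, whose parametrisation has only two lines of folds as singularities. Thus Tumanov's theorem on circles is unstable, and in Agranovsky's theorem one cannot weaken real analyticity of the family to smoothness. In fact no non-empty $C^\infty$-open condition on the family can guarantee a positive answer.\medskip

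Nevertheless the expected answer is correct for most families. Say that a family has \emph{disjoint ends} if $\overline\Omega_0\cap\overline\Omega_1=\emptyset$.

\begin{theorem}\label{thm:generic}
The space of smooth families with disjoint ends contains a dense $G_\delta$ set of families for which every continuous function with the extension property is holomorphic on $\bigcup_t\Omega_t$.
\end{theorem}

In contrast with the results recalled above, this requires no special shape or symmetry of the curves, and nothing beyond continuity of the function.\medskip

Families of translates are far from generic, and we treat them separately.

\begin{theorem}\label{thm:strip}
Let $\gamma$ be a Jordan curve, and let $f$ be a continuous function on the closed strip $\gamma+\R$ that has the extension property for the family $\{\gamma+t\}_{t\in\R}$. Then $f$ is holomorphic in the open strip in each of the following cases:
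\begin{enumerate}
\item $\gamma$ is convex;
\item $\gamma$ is piecewise $C^1$, and at most countably many horizontal lines are tangent to it;
\item $f$ is locally H\"older continuous with an exponent $\alpha>1/2$.
\end{enumerate}
\end{theorem}

The first case answers Lawrence's question for continuous functions, with no need for smoothness or strict convexity. In the third case the curve is arbitrary. We make no assumption on the growth of $f$. The hypotheses are close to optimal:

\begin{theorem}\label{thm:sharp}
There is a $C^\infty$ Jordan curve for whose translates some continuous non-holomorphic function has the extension property. For every $\alpha<1/2$ there is a Jordan curve for whose translates some non-holomorphic function of class $C^\alpha$ has the extension property.
\end{theorem}

We do not decide the case $\alpha=1/2$, nor whether Agranovsky's theorem holds for real analytic families and merely continuous functions.

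\begin{center}
*
\end{center}

The starting point for these results is the approach of Ross and Witt Nystr\"om \cite{RWN} to the Hele-Shaw flow. They express the conservation of complex moments through Schwarz functions with a fixed pole, and regard the graphs of these functions as holomorphic discs attached to a totally real surface. The extension property is also a statement about complex moments, now with respect to the complex density $\partial f/\partial\bar z$, and we use their correspondence twice.

First, if the Schwarz functions of the $\Omega_t$ have all their poles in a fixed finite set, then one polynomial cancels them all. Such domains can travel as far as we like, because one pole can be switched off while the next is switched on. This proves Theorem \ref{thm:dense}. Second, the resulting holomorphic discs yield infinitely many integral identities. If the curves are pushed slightly outwards, these identities force every function with the extension property to satisfy the Cauchy--Riemann equation when tested against a prescribed bump function. So the counterexamples are themselves the tool that proves Theorem \ref{thm:generic}. The idea of destroying solutions by a small perturbation comes from work of Nirenberg \cite{N} and Jacobowitz--Treves \cite{JT} on CR structures.

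For Theorem \ref{thm:strip} we average the discs attached to the graph of $f$ against a complex Gaussian, as in Baouendi--Treves \cite{BT}. The result is an almost holomorphic disc whose boundary retraces itself, and so encloses no area. Winding numbers have been used in this subject since \cite{AV}, and are central to \cite{A1}; we need a quantitative version. The examples of Theorem \ref{thm:sharp} are built from continuous functions that are holomorphic off an arc, of the kind studied by Browder--Wermer \cite{BW}.\medskip

\noindent{\bf Terminology:} We write $D$ for the open unit disc, $dA$ for Lebesgue measure and $Z=[0,1]\times S^1$. A \emph{smooth family} is a $C^\infty$ map $\gamma\colon Z\to\C$ such that each $\gamma(t,\cdot)$ is a positively oriented embedding; its image is $\gamma_t$. Smooth families form an open subset of the Fr\'echet space $C^\infty(Z,\C)$, as do those with disjoint ends, so both are Baire spaces. A point $(t,\theta)$ is \emph{regular} if $0<t<1$ and the Jacobian of $\gamma$ does not vanish there. A function $c\in L^\infty(Z)$ is \emph{extendible} for $\gamma$ if, for almost every $t$, there is a bounded holomorphic function on $\Omega_t$ whose non-tangential limit at $\gamma(t,\theta)$ is $c(t,\theta)$ for almost every $\theta$. Equivalently, the moments \eqref{eq:morera} of $c(t,\cdot)$ vanish for almost every $t$.

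\section{Lifting the Strip Problem}

\subsection{Complex moments}

If $f$ is of class $C^1$ on $\C$, then by Stokes' theorem \eqref{eq:morera} becomes
\[ \int_{\Omega_t}z^k\frac{\partial f}{\partial\bar z}\,dA=0\quad\text{for all }k\ge0\text{ and all }t. \]
So to find a counterexample we need a motion that conserves all the moments of some non-zero density. Richardson \cite{R} discovered such conservation laws for the Hele-Shaw flow. If fluid is injected or withdrawn at fixed points $a_j$ at rates $q_j(t)$, then
\[ \frac{d}{dt}\int_{\Omega_t}h\,dA=\sum_j q_j(t)h(a_j) \]
for holomorphic $h$, and so the moments of the density $P=\prod_j(z-a_j)$ are conserved. A point $a_j$ needs to lie in the fluid only while it is in use. We shall allow multipole sources too, which amounts to giving $P$ multiple zeros.

\subsection{Schwarz functions}

A \emph{Schwarz function} of a smooth Jordan domain is a meromorphic function on the domain that is continuous up to the boundary and equal there to $\bar z$. The domains that have one are the quadrature domains \cite{AS}. It is convenient to define our flows in these terms.

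\begin{definition}
Let $P$ be a non-zero holomorphic polynomial. A smooth family is a \emph{Hele-Shaw family with source polynomial $P$} if each $\Omega_t$ has a Schwarz function $S_t$ such that
\[ w(z,t):=P(z)S_t(z) \]
is holomorphic in $z$ and smooth on $\{(z,t):z\in\overline\Omega_t\}$.
\end{definition}

For such a family $w(\cdot,t)$ extends $\bar zP(z)$ from $\gamma_t$. Thus Theorem \ref{thm:dense} is the case $K=\emptyset$ of the following statement. The approximation of a single domain by quadrature domains is classical (see \cite{Gu}); the point here is to keep the poles from moving.

\begin{proposition}\label{prop:approx}
Let $\gamma$ be a smooth family, and let $K\subset\C$ be a closed set that contains none of the $\Omega_t$. Then $\gamma$ is a $C^\infty$ limit of Hele-Shaw families whose source polynomials have no zeros in $K$.
\end{proposition}

\begin{proof}
By compactness there is a $\delta>0$ such that each $\Omega_t\setminus K$ contains a point at distance more than $\delta$ from $\gamma_t$. Take $N$ so that $|\gamma(t,\theta)-\gamma(s,\theta)|<\delta$ whenever $|t-s|\le 2/N$. For $0\le j\le N$ choose distinct points $a_j\in\Omega_{j/N}\setminus K$ at distance more than $\delta$ from $\gamma_{j/N}$. Then $a_j\in\Omega_t$ for $|t-j/N|\le2/N$. Let $\rho_j$ be a smooth partition of unity on $[0,1]$ subordinate to the intervals $I_j=\{|t-j/N|<1/N\}$.

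Choose Riemann maps $\phi_t\colon\overline D\to\overline\Omega_t$ that are jointly smooth on $[0,1]\times\overline D$; this is possible because the solution of the Dirichlet problem depends smoothly on the domain and the data (see \cite{BG}). For $t\in\overline I_j$ and $|i-j|\le1$ set
\[ \alpha_i(t)=\phi_t^{-1}(a_i),\qquad m_{j,t}(\zeta)=\frac{\zeta-\alpha_j(t)}{1-\overline{\alpha_j(t)}\zeta}. \]
Given $n\ge2$, take the Taylor polynomial of degree $n$ of $\phi_t\circ m_{j,t}^{-1}$ at the origin. Add to it the Lagrange polynomial that interpolates its error at the (at most three) distinct points $m_{j,t}(\alpha_i(t))$. The result is a polynomial $p_{j,t}$ of degree at most $n$, smooth in $t$, with
\[ p_{j,t}\big(m_{j,t}(\alpha_i(t))\big)=a_i\quad\text{for }|i-j|\le1. \]
The Taylor coefficients of $\phi_t\circ m_{j,t}^{-1}$, and all their $t$-derivatives, decay faster than any power, uniformly in $t$. Hence $p_{j,t}\circ m_{j,t}\to\phi_t$ in $C^\infty(\overline I_j\times\overline D)$ as $n\to\infty$. It follows that
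\[ r_t:=\sum_j\rho_j(t)\,p_{j,t}\circ m_{j,t} \]
tends to $\phi_t$ in $C^\infty([0,1]\times\overline D)$. So for large $n$ each $r_t$ is an embedding of $\overline D$, and the smooth families $r_t(\phi_t^{-1}(\gamma(t,\theta)))$ tend to $\gamma$.

We claim that these are Hele-Shaw families. If $t\in I_i$ then only the terms with $|i-j|\le1$ contribute to $r_t$, so
\begin{equation}\label{eq:fixed}
r_t(\alpha_i(t))=a_i\quad\text{for }t\in I_i.
\end{equation}
Write $p^*$ for the polynomial whose coefficients are the conjugates of those of $p$. Since $|m_{j,t}|=1$ on $\partial D$, the formula
\[ S_t(r_t(\zeta))=\sum_j\rho_j(t)\,p_{j,t}^*\big(1/m_{j,t}(\zeta)\big) \]
defines a Schwarz function of $r_t(D)$. By \eqref{eq:fixed} the quotient $(r_t-a_j)/m_{j,t}$ is holomorphic in $\zeta$ and smooth on $I_j\times\overline D$. Therefore $P(z)=\prod_j(z-a_j)^n$ is a source polynomial.
\end{proof}

\begin{remark}
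The transfer from one source to the next can be seen explicitly. For small $\epsilon>0$ let
\[ r_t(\zeta)=c_t\Big((1-t)\zeta+\frac{t\zeta}{1-\epsilon\zeta}\Big), \]
with $c_t$ chosen so that $r_t(\epsilon)=1$. The domains $r_t(D)$ join a disc centred at $0$ to a disc centred at $1$, and $\bar z\,z(z-1)$ has the extension property throughout. It keeps this property while either disc is shrunk about its centre.
\end{remark}

\subsection{Holomorphic discs}

A Hele-Shaw family lifts to the holomorphic discs
\[ \Sigma_t=\{(z,w(z,t)):z\in\Omega_t\}\subset\C^2. \]
Their boundaries lie in the surface $\Lambda=\{(z,\bar zP(z))\}$, which is totally real away from the zeros of $P$. We can compute a holomorphic $2$-form along the boundaries either from the discs or from $\Lambda$, and comparing the two gives the identities we need.

\begin{proposition}\label{prop:identity}
Let $\gamma$ be a Hele-Shaw family with source polynomial $P$, and let $c$ be extendible for $\gamma$. Then for all holomorphic polynomials $h$ and all $k\ge0$,
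\[ \int_Z c\;\gamma^*\big(hP^{k+1}\bar z^k\,dz\wedge d\bar z\big)=0. \]
\end{proposition}

\begin{proof}
Pull back $h(z)w^k\,dz\wedge dw$ to $Z$ by the map $(t,\theta)\mapsto(\gamma,w(\gamma,t))$. This map takes values in $\Lambda$, so the result is $\gamma^*(hP^{k+1}\bar z^k\,dz\wedge d\bar z)$. As $w(z,t)$ is holomorphic in $z$, the result is also
\[ h\,w^k\,\frac{\partial w}{\partial t}\,dz\wedge dt. \]
For fixed $t$ the coefficient here is holomorphic in $\Omega_t$ and continuous on its closure. So after multiplying by $c$, the integral over $\gamma_t$ vanishes for almost every $t$ by Cauchy's theorem.
\end{proof}

\section{The strip problem for generic families}

In this section we prove Theorem \ref{thm:generic}. Let $\mathcal F$ be the space of smooth families with disjoint ends. For an open disc $B\subset\C$, let $\mathcal F_B$ consist of those $\gamma\in\mathcal F$ such that
\begin{enumerate}
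\item $\overline B$ is disjoint from $\overline\Omega_0\cup\overline\Omega_1$,
\item $\overline B$ contains none of the $\Omega_t$, and
\item $\gamma$ maps some open subset of $(0,1)\times S^1$ diffeomorphically onto a neighbourhood of $\overline B$.
\end{enumerate}
These conditions are stable under small perturbations, so $\mathcal F_B$ is open.

\subsection{Perturbing a Hele-Shaw family}

In order to take limits we need a notion that survives weak convergence. A \emph{weak solution} for $\gamma$ is a pair $(f,b)\in L^\infty(\C)\times L^\infty(Z)$ such that $b$ is extendible for $\gamma$ and $b=f\circ\gamma$ at almost every regular point.

\begin{proposition}\label{prop:perturb}
Let $\chi\in C^\infty_c(B)$ be non-negative. There is a dense set of families in $\mathcal F_B$ for which every weak solution $(f,b)$ satisfies
\[ \int_B f\,\frac{\partial\chi}{\partial\bar z}\,dA=0. \]
\end{proposition}

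\begin{proof}
By Proposition \ref{prop:approx} it is enough to approximate a Hele-Shaw family $\gamma\in\mathcal F_B$ whose source polynomial $P$ has no zeros in $\overline B$. Let $(\tau,\vartheta)$ be the local inverse of $\gamma$ near $\overline B$ given by (3), and let $O\subset Z$ be the image of $B$ under it. Choose $\sigma=\pm1$ so that $\sigma\,d\tau$ is positive on the outward normals of the corresponding arcs, and put
\[ \tau^\epsilon=\tau-\sigma\epsilon\chi. \]
For small $\epsilon>0$ the map $(\tau^\epsilon,\vartheta)$ is still a diffeomorphism from $B$ to $O$. Define $\gamma^\epsilon$ to be its inverse on $O$, and to be $\gamma$ elsewhere. Then $\gamma^\epsilon$ is a smooth family that agrees with $\gamma$ outside a compact subset of $O$, and $\gamma^\epsilon\to\gamma$ as $\epsilon\to0$. Differentiating $\tau^\epsilon(\gamma^\epsilon(t,\theta))=t$ gives
\[ \sigma\,d\tau^\epsilon\Big(\frac{\partial\gamma^\epsilon}{\partial\epsilon}\Big)=\chi\ge0. \]
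So each curve moves outwards as $\epsilon$ increases, and $\Omega_t\subset\Omega_t^\epsilon$.

Let $(f,b)$ be a weak solution for $\gamma^\epsilon$. Restrict the holomorphic extension of $b(t,\cdot)$ from $\Omega^\epsilon_t$ to $\Omega_t$, and let $c(t,\cdot)$ be its boundary value. Then $c$ is extendible for $\gamma$, and $c=b$ almost everywhere outside $O$. In particular $c=f\circ\gamma$ at almost every regular point of $\gamma$ outside $O$. We claim that the same holds in $O$, or in other words that
\[ g:=c\circ(\tau,\vartheta)-f \]
vanishes almost everywhere in $B$.

To see this, change variables in Proposition \ref{prop:identity}. The number of preimages of $z$ under $\gamma$, counted with the sign of the Jacobian, is almost everywhere $\pm(1_{\Omega_1}-1_{\Omega_0})(z)$, since this is the difference of the winding numbers of the two end curves. We get
\[ \int_B g\,hP^{k+1}\bar z^k\,dA=\pm\int_{\C}(1_{\Omega_1}-1_{\Omega_0})\,f\,hP^{k+1}\bar z^k\,dA. \]
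The closed Jordan domains $\overline B$, $\overline\Omega_0$ and $\overline\Omega_1$ are disjoint, so the complement of their union is connected. By Runge's theorem we may let $h$ tend uniformly to $z^jP^{-k-1}$ on the first and to zero on the other two. Thus $\int_B g\,z^j\bar z^k\,dA=0$ for all $j,k\ge0$, which proves the claim.

Finally, by Cauchy's theorem,
\[ \int_Z b\,d\gamma^\epsilon\wedge dt=0=\int_Z c\,d\gamma\wedge dt. \]
The two integrands agree outside $O$, so their integrals over $O$ are equal. On $O$ we have $b=f\circ\gamma^\epsilon$ and $c=f\circ\gamma$, so this says that
\[ \int_B f\,dz\wedge d\tau^\epsilon=\int_B f\,dz\wedge d\tau. \]
Hence $\int_B f\,dz\wedge d\chi=0$, as required.
\end{proof}

\begin{proposition}\label{prop:baire}
There is a dense $G_\delta$ set of $\gamma\in\mathcal F$ for which the following holds. If $\gamma_t\not\subset\overline\Omega_0\cup\overline\Omega_1$, then every continuous function with the extension property is holomorphic in a neighbourhood of some point of $\gamma_t$.
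\end{proposition}

\begin{proof}
For $B$ and $\chi$ as above and $m\ge1$, let $\mathcal G_{B,\chi,m}$ be the interior of the set of families in $\mathcal F_B$ for which
\begin{equation}\label{eq:small}
\Big|\int_B f\,\frac{\partial\chi}{\partial\bar z}\,dA\Big|<\frac1m
\end{equation}
whenever $f$ is continuous, has the extension property and satisfies $|f|\le1$.

We claim that $\mathcal G_{B,\chi,m}$ contains each family $\gamma$ provided by Proposition \ref{prop:perturb}. If not, there are families $\gamma^j\to\gamma$ and corresponding functions $f_j$ for which \eqref{eq:small} fails. Extend $f_j$ by zero to $\C$ and put $b_j=f_j\circ\gamma^j$. After passing to a subsequence, $f_j\to f$ and $b_j\to b$ in the weak$^*$ topology. The conditions \eqref{eq:morera}, integrated against test functions of $t$, pass to the limit, so $b$ is extendible for $\gamma$. Near a regular point of $\gamma$ the maps $\gamma^j$ are diffeomorphisms converging smoothly, so $b=f\circ\gamma$ almost everywhere there. Thus $(f,b)$ is a weak solution for which \eqref{eq:small} fails, contrary to the choice of $\gamma$.

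It follows that $\mathcal G_{B,\chi,m}\cup(\mathcal F\setminus\overline{\mathcal F_B})$ is open and dense in $\mathcal F$. Intersect these sets over all $m$, all discs $B$ with rational centre and radius, and countably many $\chi$ whose span is $C^1$-dense in $C_c^\infty(B)$. For $\gamma$ in the intersection, a continuous function with the extension property is weakly holomorphic, hence holomorphic, on each such $B$ with $\gamma\in\mathcal F_B$. These discs cover the images of all regular points, except for the images that lie in $\overline\Omega_0\cup\overline\Omega_1$.

It remains to arrange that regular points are dense in $\{t\}\times S^1$ for every $0<t<1$. Let $V$ be the Jacobian of $\gamma$. Since $\partial_\theta\gamma\ne0$, the equations $V=\partial_\theta V=\partial_\theta^2V=0$ can be solved successively for the normal components of $\partial_t\gamma$, $\partial_\theta\partial_t\gamma$ and $\partial^2_\theta\partial_t\gamma$. So they define a submanifold of codimension three in the space of jets. As $Z$ is two-dimensional, Thom's transversality theorem shows that they have no solution for $\gamma$ in a dense $G_\delta$ set, and then the zeros of $V(t,\cdot)$ are isolated.
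\end{proof}

\subsection{Propagation along the family}

We now complete the proof of Theorem \ref{thm:generic}. Let $\gamma$ be as in Proposition \ref{prop:baire}, let $f$ be continuous with the extension property, and let $F(\cdot,t)$ be its extension to $\overline\Omega_t$. Being the solution of a Dirichlet problem with continuous data, $F$ is jointly continuous.

Let $G$ be the open set of those $t\in(0,1)$ for which $f$ is defined and holomorphic near some point $q\in\gamma_t$. If $t\in G$ and $s$ is close to $t$, then $F(\cdot,s)-f$ is holomorphic in $\Omega_s$ near $q$ and vanishes on an arc of $\gamma_s$, so $F(\cdot,s)=f$ there. By analytic continuation, for $z\in\Omega_t$ the function $s\mapsto F(z,s)$ is constant near $t$.

Let $t_0$ be the last time at which $\gamma_t\subset\overline\Omega_0$, and let $t_1$ be the first later time at which $\gamma_t\subset\overline\Omega_1$. The curves are connected, so $(t_0,t_1)\subset G$ by Proposition \ref{prop:baire}. Let $(a,b)$ be the component of $G$ that contains this interval. We first observe that
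\begin{equation}\label{eq:swept}
f=F(\cdot,s)\quad\text{on }\Omega_s\text{ for all }s\in(a,b).
\end{equation}
Indeed a point $z\in\Omega_s$ lies outside at least one of the disjoint sets $\overline\Omega_{t_0}$ and $\overline\Omega_{t_1}$. Moving from $s$ towards the corresponding time, there is a first $s'$ with $z\in\gamma_{s'}$. Until then $F(z,\cdot)$ is constant, so $F(z,s)=F(z,s')=f(z)$.

Suppose that $a>0$. Then $a\notin G$, so $\gamma_a$, and with it $\overline\Omega_a$, lies in $\overline\Omega_0$ or in $\overline\Omega_1$. Hence $\overline\Omega_a$ is disjoint from $\overline\Omega_{t_i}$ for $i=0$ or $i=1$. Choose a point $q(s)\in\Omega_s$ depending continuously on $s$. As $s$ runs from $a$ to $t_i$ it passes from the inside of $\gamma_a$ to the outside, so $q(s)\in\gamma_a$ for some $s\in(a,b)$. By \eqref{eq:swept} the function $f$ is holomorphic near this point, so $a\in G$, which is a contradiction. Thus $a=0$, and in the same way $b=1$. The domains $\Omega_s$ with $0<s<1$ cover $\bigcup_t\Omega_t$, so \eqref{eq:swept} proves the theorem.

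\section{The strip problem for translates}

We turn to Theorem \ref{thm:strip}. Let $\Omega$ be the domain bounded by $\gamma$, and let $I=[y_0,y_1]$ be the range of $\Im z$ on $\gamma$.

\subsection{Folded discs}

\begin{definition}
A \emph{folded disc} is a continuous function $H$ on $\overline\Omega$ that is smooth in $\Omega$, has $\partial H/\partial\bar z$ bounded, and satisfies
\[ H(z)=\psi(\Im z)\quad\text{on }\gamma \]
for some continuous function $\psi$ on $I$, called its \emph{profile}.
\end{definition}

\begin{lemma}\label{lem:area}
If $H$ is a folded disc and $\psi(I)$ has area zero, then
\[ \int_\Omega\Big|\frac{\partial H}{\partial z}\Big|^2dA=\int_\Omega\Big|\frac{\partial H}{\partial\bar z}\Big|^2dA. \]
\end{lemma}

\begin{proof}
The loop $H|_\gamma$ factors through an interval, so it has winding number zero about every point outside $\psi(I)$. By Sard's theorem almost every point of $\C$ is a regular value of $H$ lying outside $\psi(I)$. Such a point has finitely many preimages, and as the degree is zero, the Jacobian $J=|H_z|^2-|H_{\bar z}|^2$ is positive at exactly half of them. The area formula then shows that the positive and negative parts of $J$ have the same integral. That of the negative part is finite because $H_{\bar z}$ is bounded. So $J$ is integrable, with integral zero.
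\end{proof}

The hypothesis on $\psi(I)$ holds if $\psi$ is H\"older with exponent $\alpha>1/2$, for then $\psi(I)$ has Hausdorff dimension at most $1/\alpha<2$. For good curves it is automatic:

\begin{proposition}\label{prop:null}
In cases (1) and (2) of Theorem \ref{thm:strip}, the profile of any folded disc has image of area zero.
\end{proposition}

We postpone the proof and deduce Theorem \ref{thm:strip}. Let $F(\cdot,t)$ be the extension to $\overline\Omega$ of the function $z\mapsto f(z+t)$ on $\gamma$. By the maximum principle $F$ is continuous on $\overline\Omega\times\R$. Fix $L>0$, put $\ell=y_1-y_0$, and let
\[ Q=\{\zeta:|\Re\zeta|<L,\ y_0<\Im\zeta<y_1\}. \]
Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-L-\ell-1,L+\ell+1]$. For $\lambda>0$ and $\zeta\in Q$ define
\[ H_{\lambda,\zeta}(z)=\sqrt{\frac\lambda\pi}\int_\R\chi(t+\Re z)\,e^{-\lambda(\zeta-z-t)^2}F(z,t)\,dt. \]
If $z\in\gamma$ and $y=\Im z$, then the substitution $x=t+\Re z$ turns this into
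\[ \psi(y)=\sqrt{\frac\lambda\pi}\int_\R\chi(x)\,e^{-\lambda(\zeta-x-iy)^2}f(x+iy)\,dx. \]
Only the cut-off fails to be holomorphic in $z$. Where $\chi'(t+\Re z)\ne0$ we have $\Re\big((\zeta-z-t)^2\big)\ge(\ell+1)^2-\ell^2\ge1$, and so
\begin{equation}\label{eq:dbar}
\Big|\frac{\partial H_{\lambda,\zeta}}{\partial\bar z}\Big|\le C\sqrt\lambda\,e^{-\lambda}\quad\text{on }\Omega,
\end{equation}
with $C$ independent of $\lambda$ and $\zeta$. Thus $H_{\lambda,\zeta}$ is a folded disc. Its profile has image of area zero, by Proposition \ref{prop:null} in cases (1) and (2), and because it is of class $C^\alpha$ in case (3).

By Lemma \ref{lem:area} and \eqref{eq:dbar}, the full gradient of $H_{\lambda,\zeta}$ tends to zero in $L^2(\Omega)$ as $\lambda\to\infty$. The Cauchy transform of $1_\Omega\,\partial H_{\lambda,\zeta}/\partial\bar z$ tends to zero uniformly, and its gradient tends to zero in $L^2$. Subtracting it leaves a holomorphic function whose derivative tends to zero in $L^2(\Omega)$, and hence locally uniformly. So for a fixed $z_0\in\Omega$,
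\begin{equation}\label{eq:const}
H_{\lambda,\zeta}(z)-H_{\lambda,\zeta}(z_0)\to0,
\end{equation}
uniformly for $\zeta\in Q$ and $z$ in compact subsets of $\Omega$.

On the other hand, if $\Im z=\Im\zeta$ then the Gaussian is real and is an approximate identity, so $H_{\lambda,\zeta}(z)\to F(z,\zeta-z)$ uniformly in such pairs. As $\zeta$ ranges over a compact subset of $Q$, we can choose such a $z$ within a compact subset of $\Omega$. Therefore by \eqref{eq:const} the holomorphic functions $\zeta\mapsto H_{\lambda,\zeta}(z_0)$ converge locally uniformly on $Q$, and their limit $\Phi$ satisfies
\[ F(z,t)=\Phi(z+t)\quad\text{whenever }z\in\Omega,\ t\in\R\text{ and }z+t\in Q. \]
Letting $z$ tend to $\gamma$ gives $f=\Phi$ on $Q$. Since $L$ was arbitrary, the theorem follows.

\subsection{Regularity of the profile}

To prove Proposition \ref{prop:null} we use the following form of Calder\'on's theorem \cite{C,CMM}. If $a\colon\R\to\C$ has sufficiently small Lipschitz constant $\eta$, then the principal value operator with kernel
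\[ \frac{1+a'(s)}{s-y+a(s)-a(y)}-\frac1{s-y} \]
has norm $O(\eta)$ on $L^2(\R)$. We also use the accompanying fact that the Sokhotski--Plemelj formula holds almost everywhere on a Lipschitz graph.

Call a height $y_*\in(y_0,y_1)$ \emph{good} if there are two points of $\gamma$ at this height near which $\Omega$ is given by $x<x_+(y)$ and by $x>x_-(y)$ respectively, and there are real numbers $k_\pm$ such that the Lipschitz constants of $x_\pm(y)-k_\pm y$ on shrinking neighbourhoods of $y_*$ tend to zero. In case (2) every height that contains no corner and no horizontal tangency is good. In case (1) the functions $-x_+$ and $x_-$ are convex, and every height at which both are differentiable is good. So in both cases all but countably many heights are good, and Proposition \ref{prop:null} follows from the next lemma.

\begin{lemma}
The profile of a folded disc is of class $C^{3/4}$ near any good height.
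\end{lemma}

\begin{proof}
Restrict $x_\pm$ to an interval about $y_*$ on which the above Lipschitz constants are at most $\eta$, and extend them to $\R$ linearly with slopes $k_\pm$. Let $\Gamma_\pm$ be the graphs $z_\pm(y)=x_\pm(y)+iy$, oriented upwards. Let $\kappa$ be a smooth cut-off supported in a small enough subinterval and equal to $1$ near $y_*$, and set $u=\kappa\psi$. Multiplying $H$ by $\kappa(\Im z)$ and by cut-offs in $\Re z$, we obtain compactly supported functions $H_+$ on the left of $\Gamma_+$ and $H_-$ on the right of $\Gamma_-$. Both are continuous up to the graph with boundary value $u$, and both have bounded $\bar z$-derivative.

Put
\[ T_\pm v(y)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\R\frac{v(s)\,z_\pm'(s)}{z_\pm(s)-z_\pm(y)}\,ds. \]
By the Cauchy--Pompeiu formula, on the right of $\Gamma_+$ the Cauchy integral of $u$ over $\Gamma_+$ is the Cauchy transform of a bounded function with compact support. Such a transform is of class $C^{3/4}$ on $\C$ and is $O(1/|z|)$ at infinity. Taking boundary values, we find that $T_+u-u$ lies in the Banach space $X=L^2(\R)\cap C^{3/4}(\R)$. Working on the left of $\Gamma_-$ shows in the same way that $T_-u+u\in X$. Thus
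\begin{equation}\label{eq:neumann}
u-Ru\in X,\quad\text{where }R=\tfrac12(T_+-T_-).
\end{equation}

Calder\'on's theorem, applied to $z_\pm(y)/(k_\pm+i)$, shows that $R$ has norm $O(\eta)$ on $L^2$. The same is true for the H\"older seminorm $[v]$ of exponent $3/4$, by the usual argument of Privalov, which we include. Up to a constant factor the kernel of $R$ is
\[ K(y,s)=\frac{\partial}{\partial s}\log\frac{z_+(s)-z_+(y)}{z_-(s)-z_-(y)}. \]
It satisfies $|K|\le C\eta|s-y|^{-1}$ and $|\partial_yK|\le C\eta|s-y|^{-2}$. The quotient under the logarithm is a constant times $1+O(\eta)$, so the integral of $K(y,\cdot)$ over any interval not containing $y$ is $O(\eta)$. This quotient has the same limit at $s=\pm\infty$, and for almost every $y$ it is continuous at $s=y$. For such $y$ the principal value of $\int K(y,s)\,ds$ is zero. Hence for $v\in X$ the function $Rv$ is almost everywhere a constant multiple of
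\[ \int_\R K(y,s)\,(v(s)-v(y))\,ds. \]
Compare this integral at two points $y,y'$ at distance $\delta$. The region $|s-y|<2\delta$ contributes $O(\eta[v]\delta^{3/4})$ to each. Over the remaining region the difference is
\[ \int\big(K(y,s)-K(y',s)\big)(v(s)-v(y))\,ds+(v(y')-v(y))\int K(y',s)\,ds, \]
which is again $O(\eta[v]\delta^{3/4})$.

So for small $\eta$ the operator $R$ is a contraction both on $L^2$ and on $X$, normed by $\|v\|_{L^2}+[v]$. Since $u\in L^2$, applying the Neumann series to \eqref{eq:neumann} gives $u\in X$.
\end{proof}

\section{Arcs of large dimension and translation invariant examples}

We finish with Theorem \ref{thm:sharp}. Suppose that $H$ is a non-constant holomorphic folded disc with profile $\psi$. Then
\[ f(z)=\psi(\Im z) \]
extends from $\gamma+t$ as $H(z-t)$. It is not holomorphic, since it is non-constant and depends only on $\Im z$. So our task is to produce such discs, and we do this by constructing the curve last.

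Let $A\subset\C$ be a Jordan arc, and let $W$ be a conformal map of $D$ onto the complement of $A$ in the Riemann sphere. It extends continuously to $\overline D$, and $\partial D$ is the union of two arcs with common endpoints, each of which is mapped homeomorphically onto $A$.

\begin{proposition}\label{prop:arc}
Let $h\colon A\to I$ be a homeomorphism onto an interval. Suppose that there is a continuous function $\phi$ on $\overline D$, holomorphic in $D$, with $\Im\phi=h\circ W$ on $\partial D$. Then $\phi$ is injective on $\overline D$. If $\Phi$ is continuous on the Riemann sphere and holomorphic off $A$, then $\Phi\circ W\circ\phi^{-1}$ is a holomorphic folded disc for the Jordan curve $\gamma=\phi(\partial D)$, with profile $\Phi\circ h^{-1}$.
\end{proposition}

\begin{proof}
The loop $\phi|_{\partial D}$ runs up a continuous graph $x=x_+(y)$ and down a continuous graph $x=x_-(y)$. Its winding number is $1$ on $U=\{x_-<x<x_+\}$, is $-1$ on $\{x_+<x<x_-\}$, and is zero at all other points off the loop. By the argument principle the second set is empty, each point of $U$ is taken exactly once, and no point of winding number zero is taken. Every point of the loop is a limit of points of winding number zero, and $\phi(D)$ is open, so $\phi(D)=U$. As $\Im\phi$ takes every value in the interior of $I$, we have $x_-<x_+$ there. Hence $\phi$ is injective on $\overline D$. The second statement follows because $W=h^{-1}(\Im\phi)$ on $\partial D$.
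\end{proof}

We first construct the smooth example. Let $A$ be Osgood's arc \cite{O}, which consists of a Cantor set $E$ of positive area together with countably many open line segments whose union is dense in $A$. The function
\[ \Phi(w)=\int_E\frac{dA(\xi)}{w-\xi} \]
is continuous on the sphere, holomorphic off $A$ and non-constant.

Choose closed intervals $A_0,A_1,\ldots$, each contained in one of the open segments, whose interiors cover all the segments. Let $h_j\colon A\to[0,1]$ be equal to $0$ before $A_j$ and to $1$ after it, and be smooth along the segment, with positive derivative in the interior of $A_j$. By Schwarz reflection $W$ is analytic, with non-zero derivative, at the preimages of the open segments. So $h_j\circ W$ is smooth on $\partial D$, and is the imaginary part of a holomorphic function $\phi_j\in C^\infty(\overline D)$.

Observe that $\phi_0'$ has no zeros on $\partial D$. For where $0<h_0\circ W<1$ the tangential derivative of $\Im\phi_0$ is non-zero. At every other boundary point $\Im\phi_0$ attains its maximum or minimum, so its normal derivative is non-zero by Hopf's lemma. Now choose $\epsilon_j>0$ so small that
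\[ \phi=\phi_0+\sum_{j\ge1}\epsilon_j\phi_j \]
converges in $C^\infty(\overline D)$ and $\phi'$ still has no zeros on $\partial D$. The function $h=h_0+\sum_{j\ge1}\epsilon_jh_j$ is continuous, and it is strictly increasing along $A$ because the segments are dense. So Proposition \ref{prop:arc} applies, and $\phi(\partial D)$ is a $C^\infty$ Jordan curve. This proves the first part of Theorem \ref{thm:sharp}.\medskip

For the second part, given $\alpha<1/2$ choose $d\in(1,2)$ with $(d-1)/d\ge\alpha$. Let $A$ be the von Koch arc made of four copies of itself with ratio $4^{-1/d}$. Its natural parametrisation $p\colon[0,1]\to A$ satisfies
\[ C^{-1}|s-s'|^{1/d}\le|p(s)-p(s')|\le C|s-s'|^{1/d}, \]
and we take $h=p^{-1}$. These inequalities show that $A$ has bounded turning, so it is the image of a segment under a quasiconformal map of the sphere \cite{Ri}. Then $W$ is the composition of a quasiconformal self-map of $D$, the Joukowski map and a quasiconformal map of the sphere, and so is H\"older continuous on $\partial D$. Hence $h\circ W$ is H\"older continuous, and by Privalov's theorem so is its conjugate function. This provides the function $\phi$ required by Proposition \ref{prop:arc}.

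Finally let
\[ \Phi(w)=\int_0^1\frac{ds}{w-p(s)}. \]
This is the Cauchy transform of a probability measure that gives mass $O(r^d)$ to discs of radius $r$, so it is non-constant and H\"older continuous with exponent $d-1$. The profile $\psi=\Phi\circ p$ is therefore H\"older continuous with exponent $(d-1)/d$, and so is $f(z)=\psi(\Im z)$. This completes the proof.

\end{document}
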